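\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sfs}{\mathsf s}
\numberwithin{equation}{section}

\begin{document}
\title{Second order fluctuations of discrete geodesic local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganguly and Zhang proved that the number of visits to the diagonal made by the semi-infinite geodesic of Exponential last passage percolation converges, under KPZ scaling, to the geodesic local time (GLT) of the directed landscape. We find the next order. Up to time $n$, the numbers of visits to the diagonal and to a parallel line at distance $m$ differ by order $m^{1/4}n^{1/6}$, throughout the range $1\le m\ll n^{2/3}$. The normalized difference converges to a non-degenerate Gaussian process run with GLT as its clock. When $m\to\infty$, and in the directed landscape itself, this process is a fractional Brownian motion of index $1/4$ in space. It follows that the discrete local times converge, jointly over all lines, in the $\alpha$-H\"older topology if and only if $\alpha<1/4$.

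The proof shifts many slabs of the environment by independent random amounts. The geodesic follows the shifts, which turns its local time into a sum of conditionally independent terms.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A simple random walk visits the origin about $n^{1/2}$ times in $n$ steps, and the rescaled count converges to Brownian local time (BLT). The counts at two neighboring sites differ only by order $n^{1/4}$. By a theorem going back to Dobrushin \cite{Dob}, the limit of the difference is an independent Brownian motion run with BLT as its clock. Yor \cite{Yor} proved the counterpart for small spatial increments of BLT. These results rest on excursions or stochastic calculus, and their analog for fractional Brownian motion \cite{HNX} rests on Gaussian structure.

Geodesics in last passage percolation (LPP) have none of these features. Their first order theory is due to Ganguly and Zhang, who constructed a geodesic local time (GLT) in the directed landscape \cite{GZ+} and proved that it is the limit of the discrete one \cite{GZ}. This paper gives the second order theory.

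\subsection{Directed landscape}
The directed landscape $\cL(x,s;y,t)$, $s<t$, is the random continuous directed metric constructed in \cite{DOV}. A continuous path is a geodesic if $\cL$ is additive along its graph. Almost surely there is a unique semi-infinite geodesic $\pi$ from $(0,0)$ with $\pi(t)/t\to0$ \cite{GZ+,RV}. GLT is the process
\[
h\mapsto\lim_{w\to0}(2w)^{-1}\Leb\{t\le h:|\pi(t)|\le w\}.
\]
It exists and is not identically zero \cite{GZ+}.

\subsection{Pre-limiting model: Exponential LPP}
Let $\omega$ be a field of i.i.d.\ $\mathrm{Exp}(1)$ weights on $\Z^2$. Let $T_{u,v}$ be the largest weight of an up-right path from $u$ to $v$, not counting $\omega_v$. The maximizing path is the geodesic. We call $a+b$ the \emph{time} and $a-b$ the \emph{level} of the vertex $(a,b)$, and regard a path as a function from times to levels.

Let $\Gamma$ be the semi-infinite geodesic from the origin in the direction $(1,1)$, and let
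\[
Z(x,t)=\#\{0\le s\le t:\Gamma(s)=x\}.
\]
Extend $\Gamma$ and $Z$ to real arguments by linear interpolation in each variable, and put
\[
\pi_n(h)=\tfrac12n^{-2/3}\Gamma(nh),\qquad L_n(x,h)=2n^{-1/3}Z(2n^{2/3}x,nh).
\]
In this notation, \cite[Theorem 1.2]{GZ} says that $L_{2n}(0,\cdot)$ converges in law to GLT.

\subsection{Main results}
The first result gives the optimal topology for that convergence.

\begin{theorem}\label{thm:holder}
For every $q\ge1$ there is $C_q$ such that for all $x,y\in\Z$ and $n\ge1$,
\[
\|Z(x,n)-Z(y,n)\|_q\le C_q|x-y|^{1/4}n^{1/6}.
\]
The path $\pi$ has a jointly continuous occupation density $L(x,h)$, with $L(0,\cdot)$ equal to GLT, and $(\pi_n,L_n)\to(\pi,L)$ in law. The convergence of $L_n$ holds in the $\alpha$-H\"older norm on compact subsets of $\R\times[0,\infty)$ if and only if $\alpha<1/4$.
\end{theorem}

The second and main result identifies the fluctuations at every scale. Let $\mathbb B$ be a standard Brownian motion. Let $\Xi$ be the continuous centered Gaussian field with
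\[
\E[\Xi(y,t)\Xi(y',t')]=\tfrac12\big(|y|^{1/2}+|y'|^{1/2}-|y-y'|^{1/2}\big)(t\wedge t').
\]
Both are taken independent of $\pi$.

\begin{theorem}\label{thm:clt}
There are constants $\beta_f,\beta\in(0,\infty)$ such that the following limits hold in law, uniformly on compact sets, jointly with the geodesic and its local time.
\begin{enumerate}[(i)]
\item For every nonzero, finitely supported $f:\Z\to\R$ with $\sum_xf(x)=0$,
\[
n^{-1/6}\sum_xf(x)Z(x,nh)\ \longrightarrow\ \beta_f\,\mathbb B(L(0,h)).
\]
\item For every sequence $\varepsilon_n\to0$ with $\varepsilon_nn^{2/3}\to\infty$,
\[
\varepsilon_n^{-1/4}\big(L_n(\varepsilon_ny,h)-L_n(0,h)\big)\ \longrightarrow\ \beta\,\Xi(y,L(0,h)).
\]
\item As $\varepsilon\to0$, $\ \varepsilon^{-1/4}\big(L(\varepsilon y,h)-L(0,h)\big)\longrightarrow\beta\,\Xi(y,L(0,h))$.
\end{enumerate}
\end{theorem}

The key estimate of \cite{GZ} is that $n^{-2/3}\E[(Z(m,n)-Z(0,n))^2]$ vanishes, uniformly in $|m|\le wn^{2/3}$, as $n\to\infty$ and then $w\to0$. It is suggested there that the true order is $w^4$. By Theorems \ref{thm:holder} and \ref{thm:clt}(iii), the order is $w^{1/2}$.

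We obtain $\beta_f$ and $\beta$ as limits and do not compute them. We treat only Exponential LPP.

\subsection{Idea of proof}
Ganguly and Zhang compare nearby levels by shifting the environment above one line, and show that the geodesic is stable under the shift. We use this idea with $K$ slabs and $K$ independent uniform shifts. The law of the environment does not change, and away from the cuts the new geodesic is the old one shifted slab by slab. Given the old environment, $\sum_tf(\Gamma(t))$ for the new geodesic is therefore essentially a sum of $K$ independent terms. Its conditional variance is a localized form of the \emph{energy} $\sum_x(f*\ell)(x)^2$, where $\ell$ is the occupation measure.

It remains to prove that the energy grows linearly in time, at a positive rate. We first repeat the randomization over all scales, which gives nearly square root cancellation for all geodesics at once. This makes separated pieces of a geodesic nearly orthogonal. We then sum over pairs of pieces with the dyadic decomposition that is standard for self-intersection local times \cite{LeG}. The limit comes from the laws of large numbers in \cite{MSZ,DSV}.

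Positivity does not follow from the exponent $2/3$ alone: the true self-repelling motion \cite{TW} has that exponent, but its local time is Brownian in space. We show that a zero rate would force the energy at time $r$ to be $O(r^{0.36})$. On the other hand, the local extrema of the geodesic contribute at least $r^{0.39}$.

\subsection*{Organization of the remaining text}
Section \ref{sec:prelim} collects known results. Section \ref{sec:main} proves the theorems from three propositions. Section \ref{sec:cancel} proves the cancellation estimate. Sections \ref{sec:energy} and \ref{sec:pos} treat the energy, and Section \ref{sec:stab} treats stability. Appendix \ref{app} proves a lemma on sums along geodesics.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\PP)$, $|\cdot|_p$ for that of $\ell^p(\Z)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $\ell^2(\Z)$. Also $\check f(x)=f(-x)$, and $\one_x$ is the unit mass at $x$. The constants $C,c$ may change from line to line, and harmless roundings are omitted. A family of random variables has \emph{bounded moments} if each $L^q$ norm is bounded uniformly in all parameters not declared fixed.

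Time intervals $I$ are sets of integers, and $5I$ is the concentric interval five times as long. A path \emph{spans} $I$ if it is defined on $I$. We put $\ell_{\gamma,I}(x)=\#\{t\in I:\gamma(t)=x\}$. Let $\cG(I,x,A)$ be the set of geodesics on $5I$ that stay within $A|I|^{2/3}$ of $x$. For $m\ge1$ let
\[
\cF_m=\Big\{f:\ f\text{ is supported in }[-m,m],\ \sum_xf(x)=0,\ |f|_1\le1\Big\}.
\]
If $u$ is the uniform law on $[-W,W]\cap\Z$ and $f\in\cF_m$, then writing $f=\sum_xf(x)(\one_x-\one_0)$ gives
\begin{equation}\label{eq:smooth}
|u*f|_1\le Cm/W,\qquad |u*f|_2\le C\sqrt m/W.
\end{equation}

A \emph{box} is a pair $B=(I,x)$. Let $\epsilon>0$ be a sufficiently small absolute constant. For $r=|I|$ and a path $\gamma$ spanning $I$, define
\[
A_B(\gamma)=1+r^{-2/3}|\gamma(\min I)-x|+r^{-2/3}\max_{s\ne t\in I}\frac{|\gamma(t)-\gamma(s)|}{(|t-s|/r)^{2/3-\epsilon}}.
\]

\subsection{Properties of Exponential LPP}

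\begin{lemma}\label{lem:known}
The following hold with universal constants, for $\lambda,A\ge1$.
\begin{enumerate}[(a)]
\item \textup{(\cite{LR}, \cite[Theorem 4.2, Proposition C.9]{BGZ})} Take two segments of length $r^{2/3}$ at times $r$ apart, whose midpoints differ in level by $hr^{2/3}$, with $|h|r^{2/3}\le9r/10$. Except with probability $Ce^{-c\lambda}$, all $u,v$ on these segments that are joined by a path satisfy
\[
-Ch^2-\lambda\le r^{-1/3}(T_{u,v}-2r)\le-ch^2+\lambda,
\]
and the geodesic between them stays within $\lambda r^{2/3}$ of the straight line.
\item \textup{(\cite[Corollary 2.11]{MSZ})} $\PP[\max_{t\le n}|\Gamma(t)|>\lambda n^{2/3}]\le Ce^{-c\lambda}$.
\item \textup{(\cite[Proposition 3.10]{BHS})} Consider the geodesics on $[t-r,t+r]$ with both endpoints within $Ar^{2/3}$ of $x$. The number of levels that they occupy at time $t$ has $L^q$ norm at most $C_qA^3$.
\item \textup{(\cite{SSZ}, \cite[Lemma 2.18]{GZ})} Let $O(I,x)$ be the largest number of visits to level $x$ during $I$ by any geodesic. Then $\|O(I,x)\|_q\le C_q|I|^{1/3}$.
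\item \textup{(\cite{MSZ})} For every function $\Phi$ of $k$ consecutive increments of $\Gamma$, the average of $\Phi$ over the first $n$ times converges almost surely to a constant.
\end{enumerate}
\end{lemma}

The upper bound on $T_{u,v}$ in (a) also holds for larger $h$. Indeed, all the paths then lie in a rectangle with sides $r+O(r^{2/3})$ and $r/20+O(r^{2/3})$, whose passage time is about $1.5r$. Part (c) is the cited bound summed over $CA^2$ pairs of segments, and it is trivial for $A\ge cr^{1/3}$. We call the points counted in (c) \emph{highway points} of scale $r$. They depend only on the weights at times in $[t-r,t+r]$. Two points of a geodesic determine it in between, so (c) also bounds numbers of geodesic pieces.

\begin{lemma}\label{lem:mod}
Fix $\alpha<2/3$ and let $r=|I|$. Except with probability $CA^Ce^{-c\lambda}$, every geodesic on $I$ with endpoints within $Ar^{2/3}$ of $x$ and average slope $v\in[-5/6,5/6]$ satisfies
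\[
|\gamma(t)-\gamma(s)-v(t-s)|\le\lambda r^{2/3}(|t-s|/r)^\alpha\qquad\text{for all }s,t\in I.
\]
\end{lemma}
\begin{proof}
Split $I$ dyadically. In generation $j$, apply Lemma \ref{lem:known}(a) with $\lambda_j=c\lambda2^{j(2/3-\alpha)}$ to the at most $(C(A+\lambda)2^j)^C$ relevant pairs of segments. The failure probabilities sum to the stated bound. By induction, the slopes over intervals of generation $j$ differ from $v$ by at most $C\lambda_j(r2^{-j})^{-1/3}$. We can continue while this is below $1/20$. At smaller scales the claim holds because paths are $1$-Lipschitz. Finally, any $[s,t]$ is covered by two adjacent dyadic intervals of comparable length.
\end{proof}

With Lemma \ref{lem:known}(b), this shows that $A_{([0,n],0)}(\Gamma)$ has bounded moments. The next lemma is a greedy lattice animal bound in the spirit of \cite{CGGK}, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:animal}
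Fix $A$, and let $1\le r\le|I|$. Cut time into intervals of length $r$, and let $J_1,\dots,J_N$ be those meeting $I$. Cut space into cells of width $r^{2/3}$ with centers $x_j$. For $\gamma\in\cG(I,x,A)$, let $j_i$ be the cell containing $\gamma(\min J_i)$. Let $Y_{i,j}\ge0$ depend only on the weights at times within $5r$ of $J_i$, and put $\overline Y=\max_\gamma N^{-1}\sum_iY_{i,j_i}$.
\begin{enumerate}[(a)]
\item If the $Y_{i,j}$ are indicators of events of probability at most $p$, then $\E\overline Y\le Cp^{1/8}$. If the $Y_{i,j}$ have bounded moments, so does $\overline Y$.
\item Suppose $r\le|I|/10$. The maximum over $\gamma$ of the fraction of $i$ with $\gamma|_{5J_i}\notin\cG(J_i,x_{j_i},A')$ tends to $0$ in mean as $A'\to\infty$, uniformly in $I$ and $r$.
\end{enumerate}
\end{lemma}

\subsection{Properties of the directed landscape}
At scale $r$, we identify the vertex with level $2r^{2/3}x$ and time $rt$ with the point $(x,t)$. We rescale a passage time $T$ over $k$ steps to $\frac12r^{-1/3}(T-2k)$.

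\begin{theorem}\label{thm:DL}
\begin{enumerate}[(a)]
\item \textup{(\cite{DV})} The rescaled passage times converge in law to $\cL$, uniformly on compact sets. In a coupling where this holds almost surely, discrete geodesics with converging endpoints at distinct times are precompact, and their limits are geodesics of $\cL$.
\item \textup{(\cite{GZ+,RV})} $\pi_n\to\pi$ in law, uniformly on compact sets.
\item Almost surely, for every geodesic $\gamma$ on $[s,t]$ and all $s<s'<t'<t$, the following hold. The restriction $\gamma|_{[s',t']}$ is the only geodesic between its endpoints \textup{\cite{Bha,Dau}}. If geodesics $\gamma_j$ converge to $\gamma$ uniformly, with converging endpoints, then $\gamma_j=\gamma$ on $[s',t']$ for large $j$ \textup{\cite{BGH,DSV}}.
\item \textup{(\cite{DSV})} Let $\gamma$ be the geodesic between fixed endpoints and let $t_1\ne t_2$ be interior times. As $\theta\to0$, the two paths $\theta^{-2/3}(\gamma(t_i+\theta\,\cdot)-\gamma(t_i))$ on $[0,1]$ converge in law to independent copies of one random path. Its law does not depend on the endpoints or the times.
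\end{enumerate}
\end{theorem}

Call a geodesic \emph{rational} if its endpoints are rational. Let rational endpoints approach two interior points of a geodesic $\gamma$. By (c), the resulting rational geodesics converge to that part of $\gamma$, and eventually agree with $\gamma$ on any smaller interval.

\section{Convergence at second order}\label{sec:main}

We first state the three inputs.

\begin{prop}\label{prop:mom}
If $f$ is a translate of an element of $\cF_m$ and $J\subset[0,n]$ is an interval, then
\[
\|\langle f,\ell_{\Gamma,J}\rangle\|_q\le C_q(|J|/n)^{1/8}m^{1/4}n^{1/6}.
\]
\end{prop}

\begin{prop}\label{prop:lln}
There are constants $v_f,v_*\in(0,\infty)$ such that the following limits hold in probability, for $I_n=[an,bn]$ with $0<b-a<a/2$.
\begin{enumerate}[(i)]
\item For $f$ as in Theorem \ref{thm:clt}(i), $\ |f*\ell_{\Gamma,I_n}|_2^2/|I_n|\to v_f$.
\item For integers $m_n\to\infty$ with $m_n=o(n^{2/3})$, $\ |(\one_{m_n}-\one_0)*\ell_{\Gamma,I_n}|_2^2/(|I_n|\sqrt{m_n})\to v_*$.
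\end{enumerate}
\end{prop}

Next we define the shifts. Let $r=|I|$, let $K\ge2$, and let $0<\tau<1/(10K)$. Divide all but at most one time of $I$ into \emph{slabs} $J_1,\dots,J_K$ of even lengths $r/K+O(1)$. The \emph{core} $I_b$ is $J_b$ with its first and last $\tau r$ times removed.

For $\sigma\in\Z^K$ let $\iota_b\in\{0,1\}$ be the parity of $\sigma_b$. The weight of $\omega^\sigma$ at level $x$ and time $t\in J_b$ is the weight of $\omega$ at level $x-\sigma_b$ and time $t-\iota_b$, with time taken cyclically in $J_b$. Outside the slabs $\omega^\sigma=\omega$. This permutes the weights, so $\omega^\sigma$ has the law of $\omega$. We say that $\gamma'$ \emph{follows} $\gamma$ if
\[
\gamma'(t+\iota_b)=\gamma(t)+\sigma_b\qquad\text{for all }b\text{ and }t\in I_b.
\]
Given $w>0$, put $W=\lfloor wr^{2/3}\rfloor$. A \emph{random shift} is a uniform element of $([-W,W]\cap\Z)^K$ independent of $\omega$, and $\E_\sigma$ denotes expectation over it.

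\begin{prop}\label{prop:stab}
Fix $K,\tau,A$. Each of the following has probability tending to $1$ as $r\to\infty$ and then $w\to0$.
\begin{enumerate}[(i)]
\item For $I=[0,n]$ and a random shift, the semi-infinite geodesic $\Gamma^\sigma$ of $\omega^\sigma$ follows $\Gamma$, and $\max_I|\Gamma^\sigma-\Gamma|\le\tau n^{2/3}$.
\item Let $B=(I,x)$. For all $\sigma\in[-W,W]^K$, every geodesic $\gamma'$ of $\omega^\sigma$ on $I$ with $A_B(\gamma')\le A$ follows a geodesic $\gamma$ of $\omega$. Here $\gamma$ spans all but the first and last $\tau r/4$ times of $I$, and stays within $(A+1)r^{2/3}$ of $x$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The moment bound is a case of Proposition \ref{prop:mom}. With Lemma \ref{lem:known}(d), it gives on compact sets
\[
\|L_n(x,h)-L_n(x',h')\|_q\le C_q\big(|x-x'|^{1/4}+|h-h'|^{1/3}\big).
\]
By Kolmogorov's criterion, $L_n$ is tight in every H\"older norm with exponent below $1/4$. For smooth compactly supported $\phi$ we have $\int\phi(x)L_n(x,h)\,dx=\int_0^h\phi(\pi_n(t))\,dt+o(1)$. So in any subsequential limit of $(\pi_n,L_n)$, the second component is a continuous occupation density of the first. This determines it, and its value at $x=0$ is GLT.

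Suppose the $1/4$-H\"older norms of $L_n(\cdot,1)$ on $[-1,1]$ were tight. Then the limit in Theorem \ref{thm:clt}(ii), whose proof does not use this last assertion, would be $1/4$-H\"older in $y$ at $h=1$. This is false on the event $L(0,1)>0$, which has positive probability by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We prove (i) and (ii) together, with $m=1$ in (i) and $m=2\varepsilon_nn^{2/3}$ in (ii). Tightness follows from Proposition \ref{prop:mom}. That proposition also lets us round $my$ to an integer in (ii).

Fix rationals $0=h_0<\dots<h_k$, and take $h_k=1$ to simplify notation. In (i), let each $f^{(i)}$ be a multiple of $f$. In (ii), let each $f^{(i)}$ have the form $\sum_lc_l(\one_{\lfloor my_l\rfloor}-\one_0)$. By Proposition \ref{prop:lln}, the normalized energy $|\check f^{(i)}*\ell_{\Gamma,I_n}|_2^2/(|I_n|\sqrt m)$ converges to a constant $v^{(i)}$. In (ii) this uses polarization, which gives $v^{(i)}=v_*\mathrm{Var}\big(\sum_lc_l\Xi(y_l,1)\big)$. Put
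\[
\Theta_n=n^{-1/6}m^{-1/4}\sum_i\langle f^{(i)},\ell_{\Gamma,(nh_{i-1},nh_i]}\rangle,\qquad
V=\frac12\sum_iv^{(i)}\big(L(0,h_i)-L(0,h_{i-1})\big).
\]
It suffices to show that for every bounded Lipschitz function $F$ of the path on $[0,1]$,
\begin{equation}\label{eq:goal}
\E[F(\pi_n)e^{\mathrm i\Theta_n}]\to\E[F(\pi)e^{-V/2}].
\end{equation}
This gives the theorem with $\beta_f^2=v_f/2$ and $\beta^2=2^{3/2}v_*$. We take limits in the order $n\to\infty$, $w\to0$, $\tau\to0$, $K\to\infty$, with all $Kh_i$ integers.

\smallskip\noindent\textbf{Step 1: independent terms.} Apply a random shift on $[0,n]$, and let $\Theta_n^\sigma$ be defined from $\Gamma^\sigma$. We may compute the left side of \eqref{eq:goal} in $\omega^\sigma$. For $b\ge4$, let $f_b$ be the function $f^{(i)}$ used on $I_b$, with constant $v_b$, and put
\[
D_b=\check f_b*\ell_{\Gamma,I_b},\qquad \xi_b=n^{-1/6}m^{-1/4}D_b(-\sigma_b).
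\]
When $\Gamma^\sigma$ follows $\Gamma$, the difference $\Theta_n^\sigma-\sum_b\xi_b$ comes from the first three slabs and the gaps between cores. By Proposition \ref{prop:mom} in $\omega^\sigma$, this contribution has $L^2$ norm at most $C(K^{-1/8}+K\tau^{1/8})$. By Proposition \ref{prop:stab}(i), we may therefore replace the left side of \eqref{eq:goal} by $\E[F(\pi_n)\E_\sigma e^{\mathrm i\sum\xi_b}]$.

Given $\omega$, the $\xi_b$ are independent. The variables $n^{-2/3}|\ell_{\Gamma,[0,n]}|_2$ are tight by Lemma \ref{lem:known}(b),(d). So \eqref{eq:smooth} shows that $\E_\sigma\xi_b$ is of order $w^{-1}(m/n^{2/3})^{1/4}$, which tends to $0$. Proposition \ref{prop:mom} gives $\E\sum_b|\xi_b|^{16}\le C/K$, so Lyapunov's condition holds in probability. It remains to show that $\sum_b\E_\sigma\xi_b^2$ converges to $V$.

\smallskip\noindent\textbf{Step 2: the variance.} Divide $I_b$ into $k'$ equal pieces. For a union $S$ of pieces write $D_S=\check f_b*\ell_{\Gamma,S}$. The inner product of the contributions of two pieces is a linear combination of energies of intervals. Hence Proposition \ref{prop:lln} gives
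\[
|D_S|_2^2=\big(v_b|S|+o(n)\big)\sqrt m
\]
in probability, simultaneously for all $S$. Let $S_0$ be the union of the pieces on which $\Gamma$ comes within $Cm$ of $\pm W$. Let $S_1$ be the union of the other pieces on which $|\Gamma|\le W$. Then
\[
\big|\,|D_b\one_{[-W,W]}|_2-|D_{S_1}|_2\,\big|\le|D_{S_0}|_2.
\]
The path $\pi$ spends zero time at $\pm w/2$. So $|S_0|/n\to0$ as $n\to\infty$ and then $k'\to\infty$. It follows that, jointly with $\pi_n\to\pi$,
\[
\E_\sigma\xi_b^2=\frac{|D_b\one_{[-W,W]}|_2^2}{(2W+1)n^{1/3}\sqrt m}\ \longrightarrow\ \frac{v_b}{2w}\Leb\Big\{t\in\Big[\frac{b-1}K+\tau,\frac bK-\tau\Big]:|\pi(t)|\le\frac w2\Big\}.
\]
Sum over $b$ and take the remaining limits. By continuity of $L$ we obtain $V$, which proves \eqref{eq:goal}.

For (iii), take $\varepsilon_j\to0$. Choose $n_j$ so that $\varepsilon_jn_j^{2/3}\to\infty$, and so that $(\pi_{n_j},L_{n_j})$ can be coupled to be within $\varepsilon_j$ of $(\pi,L)$ on $[-j,j]\times[0,j]$ with probability at least $1-\varepsilon_j$. Then apply (ii).
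\end{proof}

\section{Cancellation along geodesics}\label{sec:cancel}

Fix a large $q$, and put $\rho=\epsilon+1/q\le1/200$. Constants may depend on $q$, except that constants in exponents are absolute. For a box $B=(I,x)$ and a bounded $g:\Z\to\R$, define
\[
S_B(g)=\sup_\gamma A_B(\gamma)^{-7}|\langle g,\ell_{\gamma,I}\rangle|,\qquad s_g(r)=\sup_{B:\,|I|=r}\|S_B(g)\|_q.
\]
The first supremum is over all geodesics on $I$. Translating $g$ does not change $s_g$. Lemma \ref{lem:known}(d), summed over dyadic values of $A_B$, gives
\begin{equation}\label{eq:base}
s_g(r)\le C\min\big(r^{1/3}|g|_1,\ r^{2/3}|g|_2\big).
\end{equation}

Let $J\subset I$ have length $\delta r$, and suppose $A_B(\gamma)\le A$. Then $A_{B'}(\gamma)\le CA\delta^{-\epsilon}$ for one of $CA\delta^{-2/3}$ deterministic boxes $B'=(J,x')$. Hence
\begin{equation}\label{eq:sub}
|\langle g,\ell_{\gamma,J}\rangle|\le M_J:=(CA\delta^{-\epsilon})^7\max_{B'}S_{B'}(g),\qquad
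\|M_J\|_q\le CA^{7+1/q}\delta^{-7\rho}s_g(|J|).
\end{equation}
The variable $M_J$ depends only on the weights at times in $J$.

\subsection{One step of randomization}
We use the slabs and cores of Section \ref{sec:main} with $\tau=K^{-9}$. For a path $\gamma$ defined on the cores, put $\xi_b(\gamma)=\langle g(\cdot+\sigma_b),\ell_{\gamma,I_b}\rangle$.

Given $A_0$, let $\cS$ be the event that Proposition \ref{prop:stab}(ii) holds with $A=A_0$, together with the two conditions below. Here $\cH$ is the set of restrictions to the cores of the followed geodesics $\gamma$.
\begin{enumerate}[(S1)]
\item $|\cH|\le K^C$.
\item During $I$, no geodesic spends more than $K^{1/3+4\epsilon}r/K$ time in any interval of levels of length $K^{2\epsilon}(r/K)^{2/3}$ within $2A_0r^{2/3}$ of $x$.
\end{enumerate}
Lemma \ref{lem:known}(c), at scale $\tau r/2$, shows that (S1) fails with probability smaller than any power of $1/K$. Lemma \ref{lem:known}(d) gives the same for (S2). So for large $K$, then small $w<1/K$, and then all large $r$, we have $\PP[\cS^c]\le K^{-4q}$.

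\begin{lemma}\label{lem:step}
There is $A_0$ such that for all large $K$, with $w$ as above and all large $r$, every bounded $g$ satisfies
\[
\|S_B(g)\|_q\le\tfrac14\sfs+K^{C\rho}\|U\one_\cS\|_q+Cr^{2/3}|u*g|_2.
\]
Here $u$ is uniform on $[-W,W]\cap\Z$, and
\[
\sfs=\max_{r'\le r/2}(r/r')^{1/6}s_g(r'),\qquad U=\max_{\gamma\in\cH}\Big(\sum_b\E_\sigma\xi_b(\gamma)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first bound the contribution of a rare event $\cE$. Split $I$ into $k\ge3$ intervals of nearly equal length, with variables $M_1,\dots,M_k$ from \eqref{eq:sub}. We have
\[
\sum_iM_i\le\max_iM_i+\sum_{i\ne j}\sqrt{M_iM_j}.
\]
By independence, $\|\sqrt{M_iM_j}\|_{2q}=\sqrt{\|M_i\|_q\|M_j\|_q}$. Since $1/6-8\rho\ge1/8$, H\"older's inequality gives
\begin{equation}\label{eq:rare}
\Big\|\one_\cE\sup_{A_B(\gamma)\le A}|\langle g,\ell_{\gamma,I}\rangle|\Big\|_q\le CA^{7+1/q}k^{-1/8}\big(1+k^2\PP[\cE]^{1/(2q)}\big)\sfs.
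\end{equation}

\smallskip\noindent\textbf{Irregular geodesics.} Consider geodesics with $A_B(\gamma)\in(A/2,A]$, for dyadic $A>A_0$. If $A^6\ge r$, use $|\langle g,\ell_{\gamma,I}\rangle|\le r|g|_\infty\le r^{5/6}\sfs\le A^5\sfs$.

Otherwise take $k=A^6$, and let $\cE$ be the failure of Lemma \ref{lem:mod} with $\alpha=2/3-\epsilon$ and $\lambda=k^\epsilon$. Off $\cE$, each of the $k$ pieces has $A_{B'}(\gamma)\le Ck^{2\epsilon}$ for one of $CAk^{5/3}$ boxes. The triangle inequality then bounds the $L^q$ norm of the supremum by $Ck^{5/6+16\rho}\sfs\le CA^6\sfs$. On $\cE$ use \eqref{eq:rare}. After multiplying by $(A/2)^{-7}$, the contribution of this $A$ is at most $CA^{-1/2}\sfs$. Choose $A_0$ so that these contributions sum to at most $\sfs/8$.

\smallskip\noindent\textbf{Regular geodesics.} We bound the supremum over $A_B(\gamma')\le A_0$ in the environment $\omega^\sigma$, for a random shift $\sigma$. By \eqref{eq:rare} with $k=K$, the event $\cS^c$ contributes at most $CK^{-1/8}\sfs$. By \eqref{eq:sub}, the $K+1$ gaps around the shifted cores contribute at most $CK\tau^{1/8}\sfs=CK^{-1/8}\sfs$.

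On $\cS$, what remains is at most $\max_{\gamma\in\cH}|\sum_b\xi_b(\gamma)|$. The mean $\sum_b\E_\sigma\xi_b(\gamma)$ is at most $|u*g|_2\,|\sum_b\ell_{\gamma,I_b}|_2$ in absolute value. By Lemma \ref{lem:known}(d), this gives the last term in the statement. Rosenthal's inequality, conditionally on $\omega$, gives
\[
\E_\sigma\max_{\gamma\in\cH}\Big|\sum_b(\xi_b-\E_\sigma\xi_b)\Big|^q\le C\sum_{\gamma\in\cH}\Big(U^q+\sum_b\E_\sigma|\xi_b(\gamma)|^q\Big).
\]
On each core, a member of $\cH$ is a translate of a piece of a path with $A_B\le A_0$. So \eqref{eq:sub} applies, and gives $\|\max_\gamma|\xi_b(\gamma)|\|_q\le CK^{-1/8}\sfs$. By (S1), the centered part therefore has $L^q$ norm at most $CK^{C/q}(\|U\one_\cS\|_q+K^{-1/8}\sfs)$. For large $q$ and $K$, the multiples of $\sfs$ in this part sum to at most $\sfs/8$.
\end{proof}

\subsection{Nearly square root cancellation}

\begin{prop}\label{prop:cancel}
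Let $\Lambda=1+r/m^{3/2}$. For all $f\in\cF_m$ and $G\in\ell^2(\Z)$,
\[
s_{f*G}(r)\le C\Lambda^{1/100}r^{1/6}m^{3/4}|G|_2.
\]
\end{prop}

\begin{proof}
Fix $f$. Let $a(r)$ be the supremum of $s_{f*G}(r')/(r'^{1/6}m^{3/4}|G|_2)$ over $G\ne0$ and $r'\le r$. By \eqref{eq:base}, $a(r)\le C\Lambda^{1/2}$. So we may assume that $\Lambda$ is large in terms of $K$ and $w$, and apply Lemma \ref{lem:step} with $g=f*G$.

To bound $U$, write $G=\sum_jG_j$, where $G_j$ is the restriction of $G$ to a cell of width $(r/K)^{2/3}$. Both $m$ and $W$ are smaller than this width. On a core, a member of $\cH$ moves across at most $CK^\epsilon$ cells. So at most $CK^\epsilon$ cells contribute to each $\xi_b$. By (S2), each cell contributes to at most $K^{1/3+C\epsilon}$ of the $\xi_b$.

The contribution of cell $j$ to $\xi_b$ is at most $M|G_j|_2$. Here $M$ is the largest of the variables $M_{I_b}/|G_j|_2$ from \eqref{eq:sub}, formed with the functions $(f*G_j)(\cdot+\sigma_b)$, over the at most $CK^2$ relevant pairs $(b,j)$. Thus
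\[
\|M\|_q\le K^{C\rho}(r/K)^{1/6}m^{3/4}a(2r/K).
\]
By Cauchy--Schwarz, $U^2\le K^{1/3+C\rho}|G|_2^2\,\E_\sigma M^2$ on $\cS$. Hence
\[
\|U\one_\cS\|_q\le K^{C\rho}r^{1/6}m^{3/4}|G|_2\,a(2r/K).
\]
By \eqref{eq:smooth}, the last term in Lemma \ref{lem:step} is at most $Cw^{-1}m|G|_2$. Altogether
\[
\frac{s_{f*G}(r)}{r^{1/6}m^{3/4}|G|_2}\le\tfrac14a(r/2)+K^{C\rho}a(2r/K)+Cw^{-1}.
\]
Take $\epsilon$ small and $q$ large, so that $C\rho<1/200$. Then take $K$ so large that $K^{C\rho}(4/K)^{1/100}<1/4$. Induction on $r$ gives $a(r)\le C\Lambda^{1/100}$. The bound for smaller $q$ follows.
\end{proof}

\section{Energy of the occupation measure}\label{sec:energy}

\subsection{Separated pieces}
Take nested grids of time intervals whose lengths double at each step. A \emph{separated pair} of scale $r$ is a pair of distinct, non-adjacent grid intervals of length $r$ whose parents are adjacent. Each pair of times lies either in equal or adjacent intervals of the finest grid, or in exactly one separated pair.

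\begin{lemma}\label{lem:pair}
Take a separated pair of scale $r$, and let $J$ and $J'$ be subintervals of its earlier and later member. Let $P$ run from the start of the earlier member to $r$ steps after the later one. Let $f\in\cF_m$. For each cell of width $r^{2/3}$ there is a variable $Y$ with bounded moments, determined by the weights at times in $P$, such that every geodesic $\gamma$ on $P$ starting in that cell satisfies
\begin{align*}
\langle\ell_{\gamma,J},\ell_{\gamma,J'}\rangle&\le Yr^{4/3},\\
|\langle f*\ell_{\gamma,J},f*\ell_{\gamma,J'}\rangle|&\le Y(r/m^{3/2})^{1/100}r^{1/6}m^{3/4}|f*\ell_{\gamma,J'}|_2\qquad\text{if }r\ge m^{3/2}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $r$ is large. Both left sides vanish unless $|\gamma(s)-\gamma(t)|\le2r^{2/3}$ for some $s,t\in P$ with $t-s\ge r$. Since $|P|\le5r$, such a geodesic has average slope at most $5/6$ in absolute value. If its endpoints differ by about $Ar^{2/3}$, with $A$ large, then it violates Lemma \ref{lem:mod} with $\lambda=cA$. Let $B$ be the box formed by $P$ and the center of the cell. Summing over dyadic $A$, we see that the maximum $A^*$ of $A_B(\gamma)$ over these geodesics has bounded moments.

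By H\"older's inequality, it now suffices to treat geodesics with $A_B\le A$, with moment bounds polynomial in $A$. The first inequality then follows from Lemma \ref{lem:known}(d).

For the second, $\gamma|_{J'}$ is determined by two highway points of scale $r/2$. So $f*\ell_{\gamma,J'}$ belongs to a family of functions $G$ whose size has $L^q$ norm at most $CA^6$. This family is independent of the weights at times in $J$. Condition on it, and note that $\langle f*\ell_{\gamma,J},G\rangle=\langle\check f*G,\ell_{\gamma,J}\rangle$. Apply \eqref{eq:sub} and Proposition \ref{prop:cancel} to each $\check f*G/|G|_2$, and sum over the family.
\end{proof}

\subsection{Summing over scales}
Fix $A$, and let $f\in\cF_m$ and $\psi=f*\check f$. Put $r_j=2^j\lceil m^{3/2}\rceil$. For $\gamma\in\cG(I,x,A)$ define
\[
e_j=\frac1{|I|\sqrt m}\sum_{s,t\in I}\Big(1-\frac{|s-t|}{r_j}\Big)^+\psi(\gamma(s)-\gamma(t)),\qquad e_\infty=\frac{|f*\ell_{\gamma,I}|_2^2}{|I|\sqrt m}.
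\]

\begin{prop}\label{prop:energy}
The maxima over $\gamma\in\cG(I,x,A)$ of $e_j$ and of $e_\infty$ have bounded moments. Let $\gamma$ be any random path, and set all these quantities to zero when $\gamma\notin\cG(I,x,A)$. Then
\begin{equation}\label{eq:scales}
\E|e_\infty-e_j|\le C2^{-j}+C\sum_{i\ge0}\min(1,2^{i-j})\,2^{-0.323i}\,(\E e_i)^{1/2}.
\end{equation}
In particular $\E|e_\infty-e_j|\le C2^{-j/4}$.
\end{prop}

\begin{proof}
Take nested grids of lengths $r_i$, translated by an independent uniform offset. For a grid interval $J$ write $D_J=f*\ell_{\gamma,J\cap I}$. Put
\[
\hat e_i=\frac1{|I|\sqrt m}\sum_{|J|=r_i}|D_J|_2^2,\qquad X_i=\frac1{|I|\sqrt m}\sum_{(J,J')}|\langle D_J,D_{J'}\rangle|,
\]
where the second sum is over ordered separated pairs of scale $r_i$. The average of $\hat e_i$ over the offset is $e_i$. Also $X_i=0$ when $r_i>|I|$.

Apply Lemma \ref{lem:pair}, Cauchy--Schwarz, and Lemma \ref{lem:animal}(a) with the variables $Y^2$. Since $1/3-1/100>0.323$, we obtain
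\begin{equation}\label{eq:X}
X_i\le2^{-0.323i}\,\overline Y_i\,\sqrt{\hat e_i},
\end{equation}
where the $\overline Y_i$ have bounded moments and do not depend on $\gamma$.

Next, $|D_J|_2\le|\ell_{\gamma,J\cap I}|_2$. So $|I|\sqrt m\,\hat e_0$ is at most the number of pairs $s,t\in I$ with $|s-t|<r_0$ and $\gamma(s)=\gamma(t)$. Decompose these pairs using grids of lengths $1,2,4,\dots$, and use the first inequality of Lemma \ref{lem:pair} with Lemma \ref{lem:animal}(a). Scale $r$ contributes at most $|I|r^{1/3}$ times a variable with bounded moments. As $r_0^{1/3}\le C\sqrt m$, the variable $\max_\gamma\hat e_0$ has bounded moments.

Let $R_j=3\hat e_0+\sum_{i<j}X_i$. Expanding the squares gives $\hat e_j\le R_j$ and $e_\infty\le R_\infty$. By \eqref{eq:X},
\[
\sqrt{R_{j+1}}\le\sqrt{R_j}+2^{-0.323j}\,\overline Y_j.
\]
Hence $\max_\gamma R_\infty$ has bounded moments, which proves the first claim.

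Finally, $e_\infty-\hat e_j$ is the normalized sum of $\langle D_J,D_{J'}\rangle$ over the pairs that do not lie in one interval of length $r_j$. These are separated pairs and adjacent pairs of the finest grid. Given the grid of length $r_{i+1}$, a pair of scale $r_i$ is of this kind with probability at most $C\min(1,2^{i-j})$. Average over the offset, and use \eqref{eq:X} and Cauchy--Schwarz. This gives \eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Apply Lemma \ref{lem:step} with $g=f\in\cF_m$. We have
\[
U^2\le W^{-1}\max_{\gamma\in\cH}\sum_b|f*\ell_{\gamma,I_b}|_2^2.
\]
Divide the cores into boundedly many intervals $J$ of length about $\tau r/4$. The followed geodesics span $5J$ and stay within $C|J|^{2/3}$ of $x$. Proposition \ref{prop:energy} therefore gives $\|U\one_\cS\|_q\le Cr^{1/6}m^{1/4}$, where $C$ now depends on $K$ and $w$.

By \eqref{eq:smooth}, the last term in Lemma \ref{lem:step} is at most $C\sqrt m$. This is at most $Cr^{1/6}m^{1/4}$ when $r\ge m^{3/2}$. For $r\le Cm^{3/2}$, the bound $s_f(r)\le Cr^{1/6}m^{1/4}$ follows from \eqref{eq:base}. By induction on $r$, it holds for all $r$.

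Now apply \eqref{eq:sub} in the box $B=([0,n],0)$, with $2q$ in place of $q$. Sum over dyadic values of $A_B(\Gamma)$ using H\"older's inequality and the bounded moments of $A_B(\Gamma)$.
\end{proof}

\subsection{The law of large numbers}

\begin{lemma}\label{lem:meso}
Let $\Phi$ be bounded and continuous on $C[0,1]$. There is a constant $c_\Phi$ such that, whenever $r=r_n\to\infty$ with $r=o(n)$, the average over $s\in I_n$ of $\Phi\big(r^{-2/3}(\Gamma(s+r\,\cdot)-\Gamma(s))\big)$ converges in probability to $c_\Phi$.
\end{lemma}

\begin{proof}
Consider a landscape geodesic $\gamma$ with fixed endpoints. By Theorem \ref{thm:DL}(d) and a second moment computation, the average of $\Phi\big(2\theta^{-2/3}(\gamma(t+\theta\,\cdot)-\gamma(t))\big)$ over a fixed interior interval tends in probability to a constant $c_\Phi$ as $\theta\to0$.

The averages over $[0,1-\theta]$ converge in probability uniformly over all geodesics on $[0,1]$ with endpoints in $[-A',A']$. To see this, pass to a subsequence along which the convergence is almost sure for all rational geodesics and rational intervals. Any sequence of offending geodesics has a uniformly convergent subsequence. By Theorem \ref{thm:DL}(c), its members eventually agree with one rational geodesic outside arbitrarily short end intervals. This is a contradiction.

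Given $A'$ and $\delta$, Theorem \ref{thm:DL}(a) now provides $R$ with the following property. For large $r$ and $|J|=Rr$, the probability that some member of $\cG(J,x,A')$ has average over $J$ farther than $\delta$ from $c_\Phi$ is below $\delta$. Apply Lemma \ref{lem:animal} at scale $Rr$, on the event $\Gamma|_{5I_n}\in\cG(I_n,0,A)$. Then let $\delta\to0$, $A'\to\infty$ and $A\to\infty$ in this order.
\end{proof}

\begin{proof}[Proof of the convergence in Proposition \ref{prop:lln}]
By Lemma \ref{lem:known}(b), we may work on the event $\Gamma|_{5I_n}\in\cG(I_n,0,A)$ for large fixed $A$. Suppose that each $e_j$ converges in probability to a constant. The bound $\E|e_\infty-e_j|\le C2^{-j/4}$ then shows that these constants converge, and that $e_\infty$ converges to their limit. In (i), the convergence of $e_j$ follows from Lemma \ref{lem:known}(e).

In (ii), put $m=m_n$ and $f=\frac12(\one_m-\one_0)$. For $\delta\in(0,1)$, let $\phi$ be the triangular probability kernel on $[-\delta m,\delta m]$. For $f*\phi\in\cF_{2m}$ we have $\psi(x)=m^{-1}\Psi(x/m)+o(1/m)$ uniformly, with $\Psi$ fixed, bounded and continuous. So $e_j$ is, up to $o(1)$, an average of the kind in Lemma \ref{lem:meso}. Thus the normalized energy of $f*\phi$ converges to a constant depending only on $\delta$.

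The remainder $f-f*\phi$ is a difference of two translates of elements of $\cF_{\delta m}$. By Proposition \ref{prop:energy}, its energy divided by $|I_n|\sqrt m$ has mean at most $C\sqrt\delta$. The square root of the energy is a seminorm in $f$, so letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Non-degeneracy}\label{sec:pos}

In this section $f$ is either a fixed nonzero element of some $\cF_m$, or $f=\frac12(\one_m-\one_0)$ with $m$ arbitrary.

\begin{lemma}\label{lem:lower}
Fix $A$ and let $|I|=r=\Lambda m^{3/2}$. With probability tending to $1$ as $\Lambda\to\infty$, uniformly in $m$ in the second case, every $\gamma\in\cG(I,x,A)$ satisfies $|f*\ell_{\gamma,I}|_2^2\ge\Lambda^{0.39}m^2$.
\end{lemma}

We first use this to finish the proof of Proposition \ref{prop:lln}.

\begin{proof}[Proof of the positivity in Proposition \ref{prop:lln}]
Fix $A$ so that $\Gamma|_{5I_n}\in\cG(I_n,0,A)$ with probability at least $1/2$. Put $c_j=\limsup_n\E e_j$. Suppose the limit of $e_\infty$ is zero. Then \eqref{eq:scales} gives
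\[
c_j\le C2^{-j}+C\sum_i\min(1,2^{i-j})\,2^{-0.323i}\sqrt{c_i}.
\]
So a bound $c_j\le C2^{-\kappa j}$ with $\kappa<1$ improves to one with exponent $0.323+\kappa/2$. Starting from $\kappa=0$, finitely many steps give $c_j\le C2^{-0.64j}$.

On the other hand, let $j$ be large. By Lemmas \ref{lem:lower} and \ref{lem:animal}, for any grid of length $r_j$, most intervals carry energy at least $2^{0.39j}m^2$ with high probability. Since $r_j\sqrt m\le2^{j+1}m^2$, this gives $c_j\ge c\,2^{-0.61j}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Divide $I$ into $N=\Lambda^{2/5}$ \emph{rows} of length $r'=r/N$, and put $d=r'^{2/3}=Nm$. Let $Q=N^\eta$, with $\eta$ a small absolute constant. Use Lemma \ref{lem:mod} with $\alpha$ close to $2/3$, and Lemma \ref{lem:known}(d). With probability tending to $1$, every $\gamma\in\cG(I,x,A)$ has the following properties.
\begin{enumerate}[(a)]
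\item Over any $k$ consecutive rows it moves by at most $Qk^{2/3}d$. Over a time $m^{3/2}/Q$ it moves by at most $m/2$.
\item During any $k$ consecutive rows it spends at most $Qk^{1/3}r'$ time in any interval of $d$ levels.
\end{enumerate}

\smallskip\noindent\textbf{Step 1: many peaks.} Form groups of $Q^{16}$ rows, and discard the first and last group. In a group, consider $Q^{12}$ row boundaries spaced by $Q^4$ rows. By (a), the range of $\gamma$ in the group is at most $Q^{35/3}d$. So two of these boundaries, $t_1<t_2$, have $|\gamma(t_1)-\gamma(t_2)|\le d$. By (b), between them $\gamma$ moves at least $5Qd$ away from $\gamma(t_1)$. We describe the upward case, as the downward one is symmetric.

Call the four rows adjacent to $t_1$ or $t_2$ the \emph{margins}. Call the rest of $[t_1,t_2]$ the \emph{inner part}, and the rest of $I$ the \emph{outer part}. Let $y$ be the maximum of $\gamma$ on the inner part. On the margins, $\gamma\le y-3Qd$. Let $D$, $D^{\rm in}$ and $D^{\rm out}$ be the convolutions of $f$ with the occupation measures on $I$, on the inner part and on the outer part. Then $D=D^{\rm in}+D^{\rm out}$ on $\Delta=[y-2m,y+2m]$, and $D=D^{\rm out}$ above $\Delta$.

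For large $\Lambda$,
\begin{equation}\label{eq:edge}
|D^{\rm in}\one_\Delta|_2^2\ge\theta^2:=m^2/Q^3.
\end{equation}
For fixed $f$, this holds because $|D^{\rm in}|$ is at least a fixed positive constant at the top of its support. For $f=\frac12(\one_m-\one_0)$, the values of $2D^{\rm in}$ on $(y,y+m]$ are the inner occupation numbers of the levels in $(y-m,y]$. By (a) these sum to at least $m^{3/2}/Q$, and Cauchy--Schwarz gives \eqref{eq:edge}.

\smallskip\noindent\textbf{Step 2: the outer part rarely cancels a peak.} Fix $t_1,t_2$. An \emph{inner candidate} is the restriction to the inner part of a geodesic on $[t_1,t_2]$ that obeys the first bound in (a). These form a translation covariant family determined by the weights at times strictly between $t_1$ and $t_2$. By Lemma \ref{lem:known}(c), the number starting in a given interval of $d$ levels is at most $Q^C$ times a variable with bounded moments.

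Before $t_1$, the outer part of $\gamma$ is determined by two points. One is a highway point of scale $r$ at time $\min I-r$. The other is a highway point of scale $r'$ at time $t_1-r'$, defined with parameter $CQ$. The part after $t_2$ is determined in the same way. This gives a family of \emph{outer candidates} that does not depend on the weights between $t_1$ and $t_2$.

Consider the pairs of an inner and an outer candidate that lie within $Q^Cd$ of each other at both junctions, and within $2Ar^{2/3}$ of $x$ there. Their expected number is at most $N^{2/3}Q^C$. For such a pair, let $\mathcal C$ be the set of even integers $s$ with $|D^{\rm out}\one_{\Delta+s}|_2\ge\theta/2$. Call the pair \emph{exceptional} if
\[
0\in\mathcal C\qquad\text{and}\qquad|\mathcal C\cap[0,d]|<Hm,\qquad\text{where }H=N^{1/3}Q^{-C'}.
\]

Translate the weights between $t_1$ and $t_2$ by a uniform even number in $[0,d]$. This preserves the law and only translates the inner candidates. A given pair is exceptional for at most $Hm$ of the translations, as one sees by considering the smallest such translation. So an exceptional pair exists with probability at most $(Hm/d)N^{2/3}Q^C=Q^{C-C'}$. Choose $C'$ so that this is at most $Q^{-33}$, and sum over the at most $Q^{32}$ choices of $t_1,t_2$ in a group. By Markov's inequality, with probability tending to $1$, at least half of the groups have no exceptional pair of either orientation.

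In such a group one of two things happens for $\gamma$. If $0\notin\mathcal C$, then $|D\one_\Delta|_2\ge\theta/2$ by \eqref{eq:edge}. If $0\in\mathcal C$, then $\mathcal C\cap[0,d]$ provides $cH$ disjoint translates of $\Delta$ lying above $\Delta$. On these $D=D^{\rm out}$, so $|D\one_{[y,y+2d]}|_2^2\ge cH\theta^2$.

\smallskip\noindent\textbf{Step 3: overlaps.} Fix an interval of $10m$ levels. By translation invariance, the probability that a group has an inner candidate whose maximum or minimum lies there is at most $Q^Cm/d=Q^C/N$. These events are independent over the at most $N$ groups, and $C\Lambda$ such intervals suffice. So with probability tending to $1$, each level lies in the sets $\Delta$ of at most $Q^C$ groups. By (a) and (b), each level lies within $2d$ of the peaks of at most $N^{1/3}Q^C$ groups. Summing the two alternatives over the groups gives
\[
|D|_2^2\ge Q^{-C}N\theta^2\min(1,HN^{-1/3})\ge Q^{-C}\Lambda^{2/5}m^2.
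\]
For small $\eta$ this exceeds $\Lambda^{0.39}m^2$.
\end{proof}

\section{Stability with respect to shifts}\label{sec:stab}

We first show that nearby geodesics touch. The argument is the one in \cite[Section 5.2]{GZ}; see also \cite{BHS,MSZ}.

\begin{lemma}\label{lem:touch}
Fix two points at distinct times and a nondegenerate compact interval $P$ between these times. Let $\gamma_r$ be the discrete geodesic between the points at scale $r$. Let $d_r$ be the least rescaled uniform distance on $rP$ from $\gamma_r$ to a geodesic on $rP$ that is disjoint from it. Then $1/d_r$ is tight as $r\to\infty$.
\end{lemma}

\begin{proof}
We use rescaled units. For large $A$ and $\lambda$, with high probability $\gamma_r$ stays in $[-A,A]$, and all geodesics on $P$ with endpoints in $[-A-1,A+1]$ have weight at least $-\lambda$.

For a deterministic lattice path $\gamma$ in $[-A,A]$, let $\cE_\gamma$ be the event that some path on $P$ is disjoint from $\gamma$, stays within $\delta$ of it, and has weight at least $-\lambda$. This event is increasing in the weights off $\gamma$ and depends only on them. The event $\{\gamma_r=\gamma\}$ is decreasing in those weights. By the FKG inequality, $\PP[\cE_\gamma\mid\gamma_r=\gamma]\le\PP[\cE_\gamma]$.

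Cut $P$ into $k$ equal parts, and bound the weight of the path by $k$ passage times. Let $r\to\infty$ and then $\delta\to0$. By Theorem \ref{thm:DL}(a) and the continuity of $\cL$, the limit superior of $\sup_\gamma\PP[\cE_\gamma]$ is at most
\[
\PP\Big[(\Leb(P)/k)^{1/3}\sum_{i=1}^k\chi_i\ge-\lambda-1\Big],
\]
where the $\chi_i$ are independent GUE Tracy--Widom variables. Their mean is negative, so this tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
By translation, take $\min I=0$ and $x$ bounded. It suffices to show that any sequence $r\to\infty$, $w\to0$ has a subsequence along which the probabilities tend to $1$. By Skorokhod's theorem, we may assume that almost surely along a subsequence the following hold.
\begin{itemize}
\item The rescaled passage times of $\omega$ converge to $\cL$, and single weights in compact rescaled regions are $o(r^{1/3})$.
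\item The variables $1/d_r$ of Lemma \ref{lem:touch} converge to finite limits, for all rational data.
\item In case (i), the rescaled paths $\Gamma$ and $\Gamma^\sigma$ converge locally uniformly.
\end{itemize}

Let $\gamma'$ be geodesics of $\omega^\sigma$, for any choice of $\sigma\in[-W,W]^K$ at each scale. Suppose that they converge uniformly to a path $\zeta$. We claim that $\zeta$ is a geodesic of $\cL$. In each slab, apart from one time, $\gamma'$ is a translate by $o(r^{2/3})$ of a geodesic of $\omega$. So $\zeta$ is a geodesic in each slab. The weight of $\gamma'$ converges to the sum over slabs of the values of $\cL$ along $\zeta$. Compare $\gamma'$ with the best path of $\omega^\sigma$ through the points where a geodesic of $\cL$ with the same endpoints crosses the slab boundaries. This shows that the sum is at least the value of $\cL$ between the endpoints, which proves the claim.

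By the remark after Theorem \ref{thm:DL}, there is a rational geodesic that spans $[\tau/5,1-\tau/5]$, stays within $1/4$ of $\zeta$, and agrees with $\zeta$ on $[\tau/4,1-\tau/4]$. It is almost surely unique, so its discrete version $\gamma_r$ converges to it. In each slab, consider the two windows at distance between $\tau/2$ and $3\tau/4$ from the ends. There the piece of $\gamma'$, translated back, is a geodesic of $\omega$ at distance $o(1)$ from $\gamma_r$. Since $1/d_r$ stays bounded for rational subintervals of the windows, the two paths meet in both windows for large $r$. By uniqueness of discrete geodesics, they agree on the core. Thus $\gamma'$ follows $\gamma_r$ for large $r$.

For (ii), paths with $A_B\le A$ are precompact after rescaling. So by the above, almost surely there is no infinite sequence of counterexamples.

For (i), apply the claim on $[0,R]$ for every $R$, treating $[1,R]$ as an unshifted slab. The limits of $\Gamma$ and $\Gamma^\sigma$ are then semi-infinite geodesics of $\cL$ from the origin. Both have the law of $\pi$, and hence direction zero. By uniqueness they are equal. The previous paragraph, applied to $\Gamma^\sigma$ and to $\Gamma$ with the same rational geodesic, shows that $\Gamma^\sigma$ follows $\Gamma$.
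\end{proof}

\appendix
\section{Sums along geodesics}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:animal}]
Constants may depend on $A$, and we may assume that $|I|$ is large. Put $\Sigma=\max_\gamma\sum_{i\le N}|j_{i+1}-j_i|$. We first show that
\begin{equation}\label{eq:Sigma}
\PP[\Sigma>DN]\le Ce^{-cD}\qquad\text{for }D\ge1.
\end{equation}
Let $U_{i,j}$ be the supremum of $r^{-1/3}(T_{u,v}-2r)+2|j'-j|$ over all $j'$, all $u$ in cell $j$ at time $\min J_i$, and all $v$ in cell $j'$ at time $\min J_{i+1}$. By Lemma \ref{lem:known}(a), $\E e^{cU_{i,j}}\le C$. These variables are independent for different $i$.

Again by Lemma \ref{lem:known}(a), except with probability $Ce^{-c\lambda}$, every $\gamma$ has weight at least $2Nr-\lambda(Nr)^{1/3}$ over $J_1\cup\dots\cup J_N$. On this event
\[
\Sigma\le\lambda N^{1/3}+\max_{(j_i)}\sum_{i\le N}\big(U_{i,j_i}-|j_{i+1}-j_i|\big),
\]
where $j_1$ has $CN$ possible values. Summing over sequences, the last maximum has an exponential moment of at most $CN\cdot C^N$. This proves \eqref{eq:Sigma}.

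For (a), suppose that $\Sigma\le DN$, and that some $\gamma$ has $Y_{i,j_i}=1$ for more than $12(k-1)$ indices. Then $k$ of these indices are at least $12$ apart, so the corresponding events are independent. The indices and their cells can be chosen in at most $CN(eN/k)^k(CDN/k)^k$ ways. Hence the probability is at most
\[
CN\big(CDN^2p/k^2\big)^k.
\]
Take $D=p^{-1/4}$, $\theta=p^{1/8}$ and $k=\lceil\theta N\rceil$. For small $p$ the bound is at most $C(k/\theta)(C\theta^4)^k\le C\theta^3$. Thus
\[
\E\overline Y\le12\theta+C\theta^3+Ce^{-cD}\le Cp^{1/8}.
\]
As $\overline Y\le1$ here, also $\|\overline Y\|_q\le Cp^{1/(8q)}$. For general variables, use $Y\le1+\sum_{l\ge0}2^{l+1}\one[Y>2^l]$.

For (b), apply \eqref{eq:Sigma} with two more intervals at each end. The expected maximal fraction of $i$ for which an endpoint of $\gamma|_{5J_i}$ is farther than $A'r^{2/3}/10$ from $x_{j_i}$ is at most $C/A'$. For the other $i$, a failure forces a violation of Lemma \ref{lem:mod} on $5J_i$ with $\lambda=cA'$. (If $r^{1/3}\le A'/10$ no failure is possible, and otherwise we may shrink the constant $1/10$ in the endpoint condition so that the slope is admissible.) Part (a), applied to these local events, finishes the proof.
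\end{proof}

\begin{thebibliography}{99}
\bibitem{BGZ} R. Basu, S. Ganguly, L. Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. \emph{Comm. Math. Phys.} 383 (2021).
\bibitem{BHS} R. Basu, C. Hoffman, A. Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. \emph{Comm. Math. Phys.} 389 (2022).
\bibitem{BGH} E. Bates, S. Ganguly, A. Hammond. Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{Bha} M. Bhatia. Duality in the directed landscape and its applications to fractal geometry. \emph{Int. Math. Res. Not.} (2024).
\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. Griffin, H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{Dau} D. Dauvergne. The 27 geodesic networks in the directed landscape. arXiv preprint (2023).
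\bibitem{DOV} D. Dauvergne, J. Ortmann, B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem{DSV} D. Dauvergne, S. Sarkar, B. Vir\'ag. Three-halves variation of geodesics in the directed landscape. \emph{Ann. Probab.} 50 (2022).
\bibitem{DV} D. Dauvergne, B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.
\bibitem{Dob} R. L. Dobrushin. Two limit theorems for the simplest random walk on a line. \emph{Uspekhi Mat. Nauk} 10 (1955).
\bibitem{GZ+} S. Ganguly, L. Zhang. Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times. arXiv:2204.01674.
\bibitem{GZ} S. Ganguly, L. Zhang. Discrete geodesic local time converges under KPZ scaling. arXiv:2212.09707.
\bibitem{HNX} Y. Hu, D. Nualart, F. Xu. Central limit theorem for an additive functional of the fractional Brownian motion. \emph{Ann. Probab.} 42 (2014).
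\bibitem{LeG} J.-F. Le Gall. Sur le temps local d'intersection du mouvement brownien plan et la m\'ethode de renormalisation de Varadhan. \emph{S\'eminaire de Probabilit\'es XIX} (1985).
\bibitem{LR} M. Ledoux, B. Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15 (2010).
\bibitem{MSZ} J. B. Martin, A. Sly, L. Zhang. Convergence of the environment seen from geodesics in exponential last-passage percolation. arXiv:2106.05242.
\bibitem{RV} M. Rahman, B. Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv preprint (2021).
\bibitem{SSZ} S. Sarkar, A. Sly, L. Zhang. Infinite order phase transition in the slow bond TASEP. arXiv preprint (2021).
\bibitem{TW} B. T\'oth, W. Werner. The true self-repelling motion. \emph{Probab. Theory Related Fields} 111 (1998).
\bibitem{Yor} M. Yor. Le drap brownien comme limite en loi de temps locaux lin\'eaires. \emph{S\'eminaire de Probabilit\'es XVII} (1983).
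\end{thebibliography}

\end{document}
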